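\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Exact Optimization with Zeroth-Order Feedback in\\ Multi-User MIMO Systems: The Optimal Number of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many frames are needed to maximize the sum rate of a Gaussian MIMO multiple access channel to high accuracy when the only feedback is the achieved throughput. For $K$ users with $M$ antennas each, Bilenne, Mertikopoulos and Belmega reach $\eps$-optimality in $O(K^4M^6\log M/\eps^2)$ frames, with a constant that depends on the channel gains. We show that at most $K^2M^2+1$ frames yield an \emph{exact} optimum, for every channel. With $N\ge M$ receive antennas, the optimal number of frames is $\Theta(KM\min\{N,KM\})$ for all sufficiently small $\eps$. For $N<M$ it is $\Theta(KN^2+KM+\sqrt K MN)$. The lower bounds hold for arbitrary adaptive, randomized policies with exact real-valued feedback, and the upper bounds extend to asynchronous updates. For devices with little computing power, we also give a parameter-free water-filling scheme with a channel-independent $O(1/T)$ rate.
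\end{abstract}

\begin{IEEEkeywords}
Gradient-free optimization; multi-user MIMO networks; query complexity; throughput maximization.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{L}{arge} antenna arrays deliver their throughput only if the users adapt their signal covariance matrices to the channel and to each other. The standard tools for this task are iterative water-filling \cite{YRBC} and matrix exponential learning (MXL) \cite{MM}. Both require a matrix of feedback at every update, which becomes costly as the arrays grow.

Bilenne, Mertikopoulos and Belmega \cite{BMB} asked what can be done when the receiver returns one number per frame, the achieved sum rate. Their MXL0$^+$ algorithm estimates gradients from consecutive observations, a device also studied as residual feedback \cite{ZZJZ}. After $T$ frames, its expected optimality gap is of order $L\sqrt{K^4M^6\log M/T}$, where $L$ is the Lipschitz constant of the sum rate.

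Since the channel is static and the feedback is exact, general derivative-free methods apply as well. The problem has dimension $d=K(M^2-1)$. Accelerated methods need $O(1/\sqrt\eps)$ values, with constants that depend on the dimension and the smoothness \cite{NS}. Cutting methods need $d^2$ values up to factors logarithmic in $d/\eps$ \cite{Pro,LSV}. General-purpose methods cannot go much further: at high accuracy, quadratics already require $\Omega(d^2)$ values \cite{Yao,Dorn}, and smooth strongly convex functions require $\Omega(d\log(1/\eps))$ \cite{Dorn}. The resulting benchmark is $K^2M^4$ frames, times a factor that diverges as $\eps\to0$.

\begin{table}[t]
\centering
\caption{Frames needed for $\eps$-optimality with scalar feedback, for $N\ge M$ and $r=\min\{N,KM\}$.}
\begin{tabular}{llc}
\hline
Method & Frames & Independent of channel gains\\
\hline
MXL0$^+$ \cite{BMB} & $O(K^4M^6\log M/\eps^2)$ & no\\
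Accelerated methods \cite{NS} & $\mathrm{poly}(K,M)/\sqrt\eps$ & no\\
Cutting methods \cite{Pro,LSV} & $K^2M^4\,\mathrm{polylog}(KM/\eps)$ & up to logarithms\\
\hline
Water-filling (Theorem \ref{thm:wf}) & $O(KM^2(r/\eps+\log\log M))$ & yes\\
Identification (Theorem \ref{thm:exact}) & $2KMr-r^2+1$, even for $\eps=0$ & yes\\
Lower bound (Theorem \ref{thm:lower}) & $\Omega(KMr)$ for small $\eps$ & \\
\hline
\end{tabular}
\end{table}

\paragraph*{\textbf{Contributions and related work}}
We remove the dependence on $\eps$, lower the dimension factor to $K^2M^2$, and prove that this order is optimal. Our main result (Corollary \ref{cor:main}) gives the high-accuracy complexity up to absolute constants for all $K$, $M$ and $N$.

The upper bounds use the fact that the sum rate is the logarithm of a determinantal polynomial with few parameters. The dimension count behind them is of the kind used by Sontag \cite{Son} for parameter identification. Our explicit decoder is related to the reconstruction of matrices from principal minors \cite{RKT,Ara}, and learning a single link from scalar measurements appears in \cite{NG,XZ}. Our water-filling scheme is a randomized, feedback-driven form of \cite{YRBC}. Instance-independent $O(1/T)$ rates are known for gradient methods on related log-determinant problems; see \cite{CL} and its references.

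The main work is the lower bound. An optimal profile has only $d$ coordinates, so one might hope to find it without learning all the interactions between users. We show that, up to a constant factor, this is impossible. The bounds of \cite{Yao,Dorn} do not apply here, because their queries are linear in the unknown parameters and ours are not. We instead embed a two-party communication problem with real-valued messages in the channel. This model goes back to Abelson \cite{Abe} and to Luo and Tsitsiklis \cite{LT}, who treat exact computation of a root of a polynomial with smooth messages. Grigoriev \cite{Gri} studies randomized decision problems in a similar model. We need a bound for approximate answers and arbitrary measurable adaptation, which we prove by a slicing argument.

\paragraph*{\textbf{Notation}}
We write $e_i$ for the standard basis vectors and $\one$ for the all-ones vector. Logarithms are natural. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute in the statements of our results.

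\section{Problem Statement}

\subsection{Sum-rate maximization}
There are $K\ge1$ users with $M\ge2$ antennas each, and a receiver with $N\ge1$ antennas. User $k$ has an unknown channel $H_k\in\C^{N\times M}$, into which we absorb its power budget. It chooses a covariance $Q_k\succeq0$ with $\tr Q_k=1$. Let $\cQ$ be the set of profiles $Q=(Q_1,\dots,Q_K)$. The problem is
\begin{equation}\tag{Opt}\label{opt}
R^*=\max_{Q\in\cQ}R(Q),\qquad R(Q)=\log\det W(Q),\qquad W(Q)=I+\sum_kH_kQ_kH_k^\dagger .
\end{equation}
A profile is \emph{$\eps$-optimal} if $R^*-R(Q)\le\eps$. We set
\[
m=\min\{M,N\},\qquad r=\min\{N,KM\},\qquad \Phi=Kmr+KM+\sqrt K\,Mm .
\]
Let $H=(H_1\ \cdots\ H_K)$ and $G=H^\dagger H$, and view $Q$ as block diagonal. Then $G$ has rank at most $r$, and
\[
e^{R(Q)}=f_G(Q):=\det(I+GQ).
\]

\subsection{Feedback model}
As in \cite{BMB}, the channel is static. In each frame the users transmit with a profile $Q\in\cQ$, and all of them observe the exact value $R(Q)$. A \emph{policy} of horizon $T$ chooses $T$ profiles and then an output profile. Each choice is a Borel function of a random seed and the earlier observations. Let $T^*(\eps)$ be the least horizon of a policy whose output is $\eps$-optimal with probability at least $1/2$ on every channel.

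\subsection{Probing a single user}
Fix positive semidefinite covariances for all users other than $k$. Put $W_k=I+\sum_{l\ne k}H_lQ_lH_l^\dagger$, $w=\det W_k$ and $G_k=H_k^\dagger W_k^{-1}H_k$. Then $e^{R}=w\det(I+G_kQ_k)$.

\begin{lemma}\label{lem:probe}
The values of $R$ at $M^2+1$ fixed unit-trace matrices $Q_k$ determine $w$ and $G_k$ in closed form. Likewise, $j^2+1$ values determine $w$ and the compression of $G_k$ to a given subspace of dimension $j\ge2$.
\end{lemma}
\begin{proof}
For a unit vector $x$, the probe $xx^\dagger$ returns $e^R=x^\dagger Sx$, where $S=w(I+G_k)$. By polarization, $M^2$ probes determine $S$. Let $S'$ be its leading $2\times2$ block. The probe $(e_1e_1^\dagger+e_2e_2^\dagger)/2$ returns $y=e^R$ with $4y=w+\tr S'+\det S'/w$. Thus $w$ solves
\[
w^2-(4y-\tr S')w+\det S'=0 .
\]
The product of the roots is $\det S'\ge w^2$, so $w$ is the smaller root. The same argument works in a subspace.
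\end{proof}

\section{Water-Filling without Channel Information}

Lemma \ref{lem:probe} already gives a method in which each user works only with $M\times M$ matrices and knows nothing about the other users' actions.

\begin{quote}
\textbf{Algorithm 1 (zeroth-order water-filling).} Start from $Q_k=I/M$. In each round, one user is activated, independently of the past; it is user $k$ with probability $\pi_k$. While the others keep their covariances, this user measures $G_k$ in $M^2+1$ frames. It then adopts a maximizer of $\log\det(I+G_kQ_k)$, computed by water-filling.
\end{quote}

\begin{theorem}[Convergence rate of water-filling]\label{thm:wf}
Let $\pi=\min_k\pi_k>0$ and $0<\eps\le r\log M$. For every channel, the profile $Q^t$ after $t$ rounds satisfies $\E[R^*-R(Q^t)]\le\eps$ whenever
\[
t\ge\frac1\pi\Big(\frac{4r}{\eps}+\log\frac{r\log M}{\eps}\Big).
\]
\end{theorem}

This is an $O(1/T)$ rate for the last iterate, with no step size or query radius to tune. With uniform activation, it gives $O(KM^2(r/\eps+\log\log M))$ frames.

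\section{Exact Optimization in Finite Time}

Algorithm 1 discards its measurements after each round. Keeping them allows the users to terminate.

\begin{quote}
\textbf{Algorithm 2 (identification).} From a common seed, draw $2KMr-r^2+1$ independent profiles uniformly from $\cQ$, and transmit with each in turn. Find any $G'\succeq0$ of rank at most $r$ such that $f_{G'}$ matches all observed values of $e^R$. Output the maximizer of $f_{G'}$ over $\cQ$ with least Frobenius norm.
\end{quote}

\begin{theorem}[Finite termination]\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(a)] For every channel, Algorithm 2 solves \eqref{opt} exactly with probability $1$. It uses $2KMr-r^2+1\le K^2M^2+1$ frames.
\item[(b)] If $N<M$, there is a policy that does the same in $O(KN^2+KM+\sqrt KMN)$ frames.
\item[(c)] If $N\ge M$, there is a deterministic policy that recovers $R-\mathrm{const}$ as an explicit log-determinant for all channels outside a Lebesgue null set. It uses $O(KMr)$ frames and $O(KMr^2)$ arithmetic operations and square roots, given the values of $e^R$.
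\end{enumerate}
\end{theorem}

Parts (a) and (b) show that $T^*(0)=O(\Phi)$. Their decoders solve polynomial systems, which takes finite but possibly exponential time. Part (c) shows that identification is efficient, almost surely, under any fading law with a density. What remains is then a standard concave program with known data. Theorems \ref{thm:wf} and \ref{thm:exact}(a) hold with the same proofs if the users have different numbers of antennas between $2$ and $M$.

For comparison, every profile is trivially $2KL$-optimal, where $L$ is the Lipschitz constant in nuclear norm. The bound of \cite[Corollary 1(a)]{BMB} exceeds $2KL$ until $T\ge K^2M^6\log M$. Algorithm 2 has reached the exact optimum before that point.

\section{Distributed Implementation}

Suppose the users have distinct labels, a common seed and a frame counter. Since all of them hear the same feedback, each can compute the whole schedule and the same output. No messages between users are needed. The decoder in Theorem \ref{thm:exact}(c) does not need the seed.

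Synchronous updates are not needed either. Consider the activation model of \cite[Section V]{BMB}. In each frame an independent random set of users may change covariance, and the others keep theirs. Each user belongs to this set with probability at least $\pi>0$.

\begin{theorem}[Asynchronous termination]\label{thm:async}
Let $T=O(\Phi)$ be the horizon in Theorem \ref{thm:exact}(a) or (b), and let $\delta\in(0,1)$. For every channel, with probability at least $1-\delta$, the users hold an exactly optimal profile after
\[
(T+1)\big\lceil\pi^{-1}\log(K(T+1)/\delta)\big\rceil
\]
frames. They need not know which other users are active.
\end{theorem}
\begin{proof}
Use $T+1$ slots of $\ell=\lceil\pi^{-1}\log(K(T+1)/\delta)\rceil$ frames, one for each probe and one for the output. At its first activation in a slot, each user adopts its component of that slot's profile. The last observation in the slot is recorded. This reproduces the synchronous policy unless some user misses a whole slot, which has probability at most $K(T+1)e^{-\pi\ell}\le\delta$.
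\end{proof}

\section{A Matching Lower Bound}

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $K,M,N$ there is a distribution on channels such that, for every $a>0$, some $\eps_0=\eps_0(K,M,N,a)>0$ satisfies the following: every policy of horizon $T<c\,\Phi$ has an $\eps_0$-optimal output with probability less than $a$.
\end{theorem}

Taking $a=1/2$ and using Theorem \ref{thm:exact} gives the main result.

\begin{corollary}[Optimal number of frames]\label{cor:main}
For all $K\ge1$, $M\ge2$ and $N\ge1$ there is $\eps_0>0$ such that, for $0\le\eps\le\eps_0$,
\[
T^*(\eps)=\begin{cases}\Theta(KM\min\{N,KM\}),&N\ge M,\\ \Theta(KN^2+KM+\sqrt K\,MN),&N<M.\end{cases}
\]
\end{corollary}

The terms $KM$ and $\sqrt KMm$ of $\Phi$ come from the number of parameters in the optimal profile. The term $Kmr$ can be much larger than that number. To obtain it, we join two subnetworks by two ``bridge'' users, each of which splits its power between the two sides. A frame reveals only five real numbers about each side. The optimal pair of splits, however, depends on $\Omega(Kmr)$ parameters of each side. We show that uncertainty about one side keeps the splits spread over a set of positive area, and that this prevents the other side's next message from determining them.

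\section{Discussion}

With exact throughput feedback, the cost of solving \eqref{opt} stays bounded as $\eps\to0$. For $N\ge M$, its order is the number of real parameters in $H^\dagger H$, which is $2KMr-r^2$.

The results have three limitations. First, our proof gives no useful estimate of $\eps_0$, and we do not determine $T^*(\eps)$ at intermediate accuracies. Some threshold is necessary: at $\eps=r$, Theorem \ref{thm:wf} with Markov's inequality gives fewer than $c\,\Phi$ frames when $r/M$ is large. Second, the exact policies need more memory and prior agreement than MXL0$^+$, and our efficient decoder excludes a null set of channels. The methods of \cite{Ara} may help to remove this exception. Third, like \cite{BMB}, we assume noiseless feedback. The lower bound persists under independent noise, but our upper bounds do not address it.

\appendix[Technical Proofs]

\subsection{Analysis of the water-filling scheme}

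\begin{lemma}\label{lem:gain}
Let $\Delta=R^*-R(Q)$, and let $g_k$ be the increase in $R$ obtained when user $k$ water-fills at $Q$. Then $\sum_kg_k\ge2r\log\cosh(\Delta/2r)$.
\end{lemma}
\begin{proof}
Restricting the receive space, we may assume $N=r$. Let $Q^*$ be optimal and $W=W(Q)$. Set
\[
P_k=W^{-1/2}H_kQ_kH_k^\dagger W^{-1/2},\qquad X_k=W^{-1/2}H_kQ_k^*H_k^\dagger W^{-1/2},
\]
and also $P_0=X_0=W^{-1}$ and $g_0=0$. Then $\sum_{k\ge0}P_k=I$, and $X=\sum_{k\ge0}X_k$ has $\log\det X=\Delta$.

For $Y\succeq0$, the ratio $\det(B+Y)/\det B=\det(I+Y^{1/2}B^{-1}Y^{1/2})$ decreases in $B\succ0$. Hence, for $\theta\in[0,1)$ and $k\ge0$,
\[
g_k\ge\log\det(I-\theta P_k+\theta X_k)\ge\log\det(I-\theta P_k)+\log\det(I+\theta X_k).
\]
The same monotonicity gives $\sum_k\log\det(I+\theta X_k)\ge\log\det(I+\theta X)$. Since $v\mapsto\log(1+\theta e^v)$ is convex, this is at least $r\log(1+\theta e^{u})$, where $u=\Delta/r$. By concavity, $\log\det(I-\theta P_k)\ge\log(1-\theta)\tr P_k$. Therefore
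\[
\sum_kg_k\ge r\log\big[(1-\theta)(1+\theta e^u)\big].
\]
For $\theta=(1-e^{-u})/2$, the bracket equals $\cosh^2(u/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wf}]
Let $x_t=\E[R^*-R(Q^t)]/2r$. Since $W(Q^*)\preceq M\,W(Q^0)$, we have $x_0\le\frac12\log M$. For $x\ge0$ we have $\log\cosh x\ge x^2/(2+x)$; after differentiation, this follows from $(2+x)^2\le2e^{2x}+2$. Lemma \ref{lem:gain} and Jensen's inequality give
\[
x_{t+1}\le x_t-\pi x_t^2/(2+x_t).
\]
The function $\chi(x)=2/x-\log x$ is convex and decreasing, with $\chi'(x)=-(2+x)/x^2$. Thus $\chi(x_{t+1})\ge\chi(x_t)+\pi$ as long as $x_{t+1}>0$. Finally, $\chi(\eps/2r)-\chi(x_0)\le4r/\eps+\log(r\log M/\eps)$.
\end{proof}

\subsection{Analysis of the identification schemes}

We use standard facts on semialgebraic dimension and selection \cite{BCR}. In particular, the decoders below can be chosen semialgebraic, and hence Borel.

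\begin{lemma}\label{lem:id}
Let $\mathcal G$ be a semialgebraic set of matrices of dimension at most $p$, and let $G\in\mathcal G$. Draw $p+1$ independent uniform points from a compact convex semialgebraic set $\mathcal U$. Almost surely, every $G'\in\mathcal G$ with $f_{G'}=f_G$ at these points has $f_{G'}=f_G$ on the affine hull of $\mathcal U$.
\end{lemma}
\begin{proof}
Let $u=\dim\mathcal U$. If the two polynomials differ on the affine hull, they agree on a set of dimension at most $u-1$. The tuples consisting of such a $G'$ and $p+1$ points of agreement form a semialgebraic set of dimension at most $p+(p+1)(u-1)<(p+1)u$. Its projection to $\mathcal U^{p+1}$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
The positive semidefinite Hermitian $KM\times KM$ matrices of rank at most $r$ form a set of dimension $2KMr-r^2$. Apply Lemma \ref{lem:id} with $\mathcal U=\cQ$. The solution set is compact and convex, so its element of least norm is unique.
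\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(b)]
The policy has three stages. In the first and third, one user probes at a time and the others transmit with $I/M$.

\emph{Stage 1: reduction to at most $N$ antennas per user.} Let $\rho$ be the rank of $H_k$. A random subspace of dimension $N+1$ in $\C^M$ is almost surely mapped onto the range of $H_k$. Apply Lemma \ref{lem:probe} in this subspace. It yields $w$, a unit vector $z\in\ker H_k$, and an $M\times\rho$ matrix $V$ with $V^\dagger G_kV=I$. Users with $\rho=0$ are ignored from now on. By putting spare power on $z$, the user can realize any covariance of trace at most $1$.

Let $Y=G_kV$ and $\Sigma=Y^\dagger Y$. Since $\C^M=\operatorname{range}V\oplus\ker H_k$, we have
\[
Y^\dagger V=I,\qquad G_k=YY^\dagger,\qquad H_k=H_kVY^\dagger .
\]
For a small known $t>0$ and $|x|\le1$, the probe $t(I+Vxx^\dagger V^\dagger)$ returns
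\[
e^R=w\det(I+t\Sigma)\,\big(1+t\,x^\dagger(I+t\Sigma)^{-1}x\big).
\]
Hence $\rho^2+1$ probes determine $\Sigma$.

Put $\tilde H_k=H_kV\Sigma^{1/2}$ and $E_k=Y\Sigma^{-1/2}$. Then $E_k^\dagger E_k=I$ and $H_k=\tilde H_kE_k^\dagger$. So if $(X_k)$ solves \eqref{opt} for the channels $\tilde H_k$, then $(E_kX_kE_k^\dagger)$ solves the original problem. This stage uses $O(KN^2)$ frames.

\emph{Stage 2: the reduced problem.} Any sufficiently small $X_k\succeq0$ can be sent through $\tilde H_k$ by transmitting $V\Sigma^{1/2}X_k\Sigma^{1/2}V^\dagger$. The reduced Gram matrix has size at most $KN$ and rank at most $N$. By Lemma \ref{lem:id}, $2KN^2+1$ such probes determine the reduced objective everywhere.

Choose an extreme point $(X_k)$ of its solution set, and let $r_k$ be the rank of $X_k$. By the usual rank argument \cite{Pat}, $\sum_kr_k^2\le N^2+K$. Indeed, otherwise some nonzero Hermitian perturbation supported on the ranges of the $X_k$ preserves $W$ and all traces, contradicting extremality.

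\emph{Stage 3: lifting.} Write $X_k=\sum_{j\le r_k}x_jx_j^\dagger$. User $k$ needs the vectors $E_kx_j=G_kV\Sigma^{-1/2}x_j$. A rank-one probe evaluates the quadratic form of $G_k$, so each vector costs at most $4M$ frames by polarization. The total is at most $4M\sum_kr_k\le4M\sqrt{K(N^2+K)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(c)]
Let $Q^0_k=e_1e_1^\dagger$ and $A=H^\dagger W(Q^0)^{-1}H$. For small block-diagonal $Z$,
\begin{equation}\label{eq:taylor}
R(Q^0+Z)-R(Q^0)=\log\det(I+AZ)=\tr AZ-\tfrac12\tr(AZ)^2+\tfrac13\tr(AZ)^3-\cdots .
\end{equation}
Choose at most three users, and two or three antennas of each, including the first. Use all combinations of their probes from Lemma \ref{lem:probe}, which takes at most $10^3$ frames. Applying that lemma to one user after another determines $f_G$ for all positive semidefinite covariances on these antennas, of any trace. So each coefficient in \eqref{eq:taylor} that involves only these antennas costs $O(1)$ frames and operations.

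Number the antennas $1,\dots,KM$. For $a>M$, let $v_a=(A_{1a},A_{2a})^\top$. Assume that the $A_{1a}$ are nonzero and that the $v_a$ are pairwise linearly independent. These conditions say that certain rational functions of the real and imaginary parts of $H$ do not vanish. They hold for a small multiple of the matrix with columns $e_1$, $e_2$ and $e_1+ae_2$ for $a\ge3$. Hence they fail only on a null set.

Multiplying each $H_k$ by a phase, we may assume $A_{1a'}>0$ for the first antenna $a'$ of each user $k\ge2$. Every entry of $A$ can now be read from $O(1)$ coefficients:
\begin{itemize}
\item The linear terms give the diagonal blocks.
\item The quadratic terms give $A_{ja}\overline{A_{1a'}}$ for $j\le M$ and $a$ in the same user as $a'$. They therefore give $A_{1a'}$, and then $A_{ja}$.
\item Let $a,b>M$ belong to different users. The cubic terms that contain $Z_{aa}Z_{bb}$ and an entry of the leading $2\times2$ block of $Z$ give $A_{ab}v_av_b^\dagger+\overline{A_{ab}}\,v_bv_a^\dagger$. This determines $A_{ab}$, because $v_a$ and $v_b$ are independent.
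\end{itemize}
Since $A\succeq0$ has rank at most $r$, pivoted Cholesky factorization reads only its diagonal and at most $r$ columns. It produces $A=B^\dagger B$ in $O(KMr^2)$ operations. Then $R(Q)=R(Q^0)+\log\det(I+B(Q-Q^0)B^\dagger)$.
\end{proof}

\subsection{A slicing lemma}

A family of semialgebraic sets has \emph{bounded complexity} if its members are defined by first-order formulas of bounded length and degree, with arbitrary real coefficients. For such a family there is a constant $C$ with the following properties \cite{BCR}, \cite[Chapters 4 and 5]{YC}. In (S1) and (S2), the sets lie in a fixed bounded cube.
\begin{enumerate}
\item[(S1)] Each set has at most $C$ connected components. Two points of a component are joined within it by a piecewise smooth curve of length at most $C$.
\item[(S2)] A set of dimension at most $k$ has $k$-dimensional Hausdorff measure at most $C\eta^k$ in any ball of radius $\eta$.
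\item[(S3)] A set with empty interior lies in the zero set of a nonzero polynomial of degree at most $C$.
\end{enumerate}

We also use an elementary compactness fact. Suppose $\psi(z,\vartheta)\ge0$ is continuous for $z$ in a compact cube and $\vartheta$ in a compact metric space, and each $\psi(\cdot,\vartheta)$ is positive almost everywhere. Then, with $|\cdot|$ denoting Lebesgue measure,
\begin{equation}\label{eq:small}
\sup_\vartheta\big|\{z:\psi(z,\vartheta)<b\}\big|\to0\qquad\text{as }b\to0 .
\end{equation}
Indeed, if $\vartheta_i\to\vartheta$ and $b_i\to0$, the corresponding sets eventually lie in $\{\psi(\cdot,\vartheta)<b\}$ for each fixed $b>0$.

Fix a bounded open cube $\Lambda\subset\R^p$ and a bound on the degrees of all polynomials. From now on, $C$ denotes constants that may depend on these data and on the fixed family of channels, but not on the policy or on $\eps$. A \emph{leaf} is a set
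\[
V=\{x\in\Lambda: f_1(x)=\dots=f_j(x)=0,\ \nabla f_1(x),\dots,\nabla f_j(x)\text{ linearly independent}\},
\]
where the $f_i$ are polynomials. It is a manifold of dimension $p-j$. Integrals over a leaf use its own volume measure, whose total mass is at most $C$ by (S2). For a polynomial $f$, let $\nabla_Vf$ be its gradient along $V$. Then
\[
V_y=\{x\in V:f(x)=y,\ \nabla_Vf(x)\ne0\}
\]
is a leaf of one dimension less.

\begin{lemma}\label{lem:slice}
For each $a>0$ there is $a'>0$ with the following property. Let $V$ be a leaf of dimension $k\ge2$, let $f$ be a polynomial, and let $\omega:V\to[0,1]$ be Borel with $\int_V\omega\ge a$. Then there is $y$ such that
\[
\text{(i)}\quad\int_V\omega\,1_{\{f=y\}}\ge a'\qquad\text{or}\qquad\text{(ii)}\quad\int_{V_y}\omega\ge a' .
\]
\end{lemma}
\begin{proof}
Call the integral of $\omega$ over a set its mass, and let $g=|\nabla_Vf|$. By (S1), $f$ takes at most $C$ values on $\{g=0\}$. If that set has mass at least $a/2$, then (i) holds. Assume that it does not.

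We first find a set of substantial mass on which $g$ is constant up to a bounded factor. At each point of $V$, some coordinate projection $\R^p\to\R^k$ has Jacobian at least $\binom pk^{-1/2}$ on the tangent space, by the Cauchy--Binet formula. So one projection $\pr$ has this property on a set $X\subset\{g>0\}$ of bounded complexity and mass at least $a/C$. Its fibers in $X$ are discrete, so they have at most $C$ points. The area formula gives
\[
\vol(X\cap\pr^{-1}Z)\le C|Z|\qquad\text{for Borel }Z\subset\R^k .
\]

The set $\{(\pr x,g(x)):x\in X\}\subset\R^{k+1}$ has dimension at most $k$. By (S3), there are at most $C$ nonzero polynomials $b_i$ of bounded degree such that
\[
\sum_ib_i(\pr x)\,g(x)^i=0\qquad\text{on }X .
\]
Let $\|b_i\|$ be the supremum norm on $\pr\Lambda$. Apply \eqref{eq:small} to polynomials of norm one. It gives $\eta=\eta(a)>0$ such that, after discarding at most half the mass of $X$, we have $|b_i(\pr x)|\ge\eta\|b_i\|$ for all $i$. The two largest terms of a vanishing sum are within a factor $C$ of each other. So $g(x)$ is within a factor $C/\eta$ of one of the boundedly many numbers $(\|b_i\|/\|b_j\|)^{1/(j-i)}$. Consequently, for some $\lambda>0$ and some $\kappa=\kappa(a)$, the set
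\[
U=\{x\in V:\lambda\le g(x)\le\kappa\lambda\}
\]
has mass at least $a/C$.

By (S1), $|f(U)|\le C\kappa\lambda$. The coarea formula now gives
\[
\frac{\lambda a}C\le\int_U\omega g=\int_{f(U)}\Big(\int_{U\cap V_y}\omega\Big)dy\le C\kappa\lambda\,\sup_y\int_{V_y}\omega .
\]
The factor $\lambda$ cancels, and (ii) follows.
\end{proof}

\subsection{Lower bounds from the dimension of the solution}

In all our constructions, the channel is a polynomial function of parameters drawn uniformly from a cube. By fixing the seed, it suffices to consider deterministic policies.

\begin{lemma}\label{lem:one}
Suppose that $H$ depends polynomially on $\alpha\in\bar\Lambda\subset\R^p$, and that no profile is optimal for two distinct values of $\alpha$. Then the probability of an $\eps$-optimal output tends to $0$ as $\eps\to0$, uniformly over policies of horizon $T<p$.
\end{lemma}
\begin{proof}
Suppose the policy succeeds on a set of volume at least $a$. Given the earlier observations, each value of $e^R$ is a polynomial in $\alpha$ of bounded degree. Apply Lemma \ref{lem:slice} once per frame, with $\omega$ the indicator of the successful parameters that agree with the observations chosen so far. Keep the leaf in case (i), and pass to $V_y$ in case (ii).

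We end with a leaf of dimension at least $1$ and a subset $S$ of volume at least $a'(a)>0$, on which the policy succeeds with one fixed output. By compactness, the diameter of the set of parameters for which a given profile is $\eps$-optimal tends to $0$ with $\eps$, uniformly in the profile. For small $\eps$, this contradicts (S2).
\end{proof}

We apply the lemma to channels
\[
H_k=b_k\otimes(I_\rho\ \ \alpha_k),\qquad b_k\in\C^\nu\setminus\{0\},\quad\alpha_k\in\R^{\rho\times(M-\rho)},
\]
padded with zero rows. Every optimal $Q_k$ is supported on the row space of $(I_\rho\ \alpha_k)$, since otherwise the unused power could strictly increase $R$. If $Q_k$ has rank $\rho$, it therefore determines $\alpha_k$.

First take $\rho=\nu=1$. The rank condition is automatic, so Lemma \ref{lem:one} gives the lower bound $K(M-1)$.

Next take $\nu=\lceil\sqrt K\rceil$ and suppose $N\ge\nu$. Set $\rho=\min\{\lfloor N/\nu\rfloor,\lfloor M/2\rfloor\}$, and choose the $b_k$ so that the matrices $b_kb_k^\dagger$ are linearly independent. Then
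\[
W=I+\sum_kb_kb_k^\dagger\otimes Y_k,\qquad Y_k=(I_\rho\ \alpha_k)Q_k(I_\rho\ \alpha_k)^\top .
\]
By strict concavity of $\log\det$, the optimal $W$ is unique. Hence the optimal $Y_k$ are unique, and continuous in $\alpha$. At $\alpha=0$, invariance under simultaneous unitary conjugation gives $Y_k=I/\rho$. So every optimal $Q_k$ has rank $\rho$ on a small cube, and Lemma \ref{lem:one} gives the lower bound
\[
K\rho(M-\rho)\ge\sqrt K\,Mm/8 .
\]
If instead $N<\nu$, then $\sqrt KMm\le KM$, and the first bound suffices.

It remains to prove the bound $\Omega(Kmr)$. If $K\le8$, then $Kmr=O(\sqrt KMm)$. If $N\le15$, then $Kmr=O(KM)$. We may therefore assume $K\ge9$ and $N\ge16$.

\subsection{The bridged network}

Set
\[
\mu=\min\{M,\lfloor N/8\rfloor\},\quad J_1=\Big\lfloor\frac{K-2}4\Big\rfloor,\quad J_2=\min\Big\{J_1,\Big\lfloor\frac N{8\mu}\Big\rfloor\Big\},\quad p=J_1J_2\mu^2,\quad q=J_1\mu+1 .
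\]
Then $\mu\ge\max\{2,m/16\}$, $J_1\ge K/9$ and $J_2\mu\ge r/16$. In particular, $p=\Omega(Kmr)$. The construction uses $2+2(J_1+J_2)\le K$ users and $2(3+(J_2+1)\mu)\le N$ receive antennas. All unused channel entries are zero.

\paragraph*{\textbf{Independent eigenvector functions}}
Let $D=\operatorname{diag}(d_1,\dots,d_\mu)$ with $d_1>\dots>d_\mu>0$. For $x\ge0$, the top eigenvalue $\lambda(x)$ of $D+x\one\one^\top$ is simple. Let $\Pi(x)$ be its eigenprojector, and put $\phi(x)=\Pi(x)\one$. This function is bounded and analytic on $[0,\infty)$. For $x>0$,
\[
\gamma(\lambda)=\frac1x,\qquad \phi_i(x)=\frac{\gamma(\lambda)}{-\gamma'(\lambda)}\cdot\frac1{\lambda-d_i},\qquad\text{where }\gamma(\lambda)=\sum_i\frac1{\lambda-d_i}.
\]
The ratio $\phi_1/\phi_2$ has nonzero derivative, so $\phi(x)$ and $\phi'(x)$ are linearly independent.

No nontrivial combination $v^\top\phi$ is constant. Indeed, $v^\top\phi=v_0$ gives the rational identity
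\[
\gamma(\lambda)\sum_i\frac{v_i}{\lambda-d_i}=-v_0\gamma'(\lambda).
\]
Evaluating at a real zero of $\gamma$, where $\gamma'<0$, gives $v_0=0$. It follows that $v=0$.

We can now choose $c_1,\dots,c_{J_1}>0$ so that the $J_1\mu$ functions $\phi_i(c_kx)$ are linearly independent. Let $\mathcal V$ be the span of those already chosen. Suppose that, for arbitrarily large $c$, there is a unit vector $v$ with $v^\top\phi(c\,\cdot)\in\mathcal V$. These functions are uniformly bounded. As $\mathcal V$ is finite-dimensional, their derivatives are uniformly bounded on $[0,1]$. Thus $|v^\top\phi'|\le C/c$ on $[0,c]$. A limit point of these vectors makes $v^\top\phi$ constant, a contradiction. By analyticity, the chosen functions are independent on every interval.

For $t\in[0,1]$, define
\[
u_k=\sqrt{c_k}\,\one,\qquad \zeta(t)=1+\frac1{1+t},\qquad \varphi_k(t)=\Pi(c_k\zeta(t))\,u_k .
\]
Identify $\R^p$ with arrays $\xi=(\xi_{kl})$ of real $\mu\times\mu$ matrices, where $k\le J_1$ and $l\le J_2$. For $s\in[0,1]^2$, put
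\[
h_\xi(s)=\sum_{k,l}\varphi_l(s_2)^\top D^{1/2}\xi_{kl}\,\varphi_k(s_1).
\]
By the independence just proved, $\xi\mapsto h_\xi$ is injective.

\begin{lemma}\label{lem:rank}
The linear map $\xi\mapsto\nabla h_\xi(s)$ has rank $2$ for every $s$. Its restriction to any subspace $E$ of dimension at least $q$ has rank $2$ for some $s$.
\end{lemma}
\begin{proof}
For the first claim, vary only $\xi_{11}$ and use the independence of $\varphi_1$ and $\varphi_1'$.

For the second, choose $\xi^0\in E$ with $h_{\xi^0}$ nonconstant. Suppose that $\partial_1h_{\xi^0}(s^0)\ne0$ at an interior point $s^0$; the case of $\partial_2$ is the same, since $J_2\le J_1$. The restrictions of the $h_\xi$ to the horizontal line through $s^0$ span a space of dimension at most $J_1\mu<q$. So some nonzero $\xi\in E$ has $h_\xi=0$ on that line.

If the rank on $E$ were at most $1$ everywhere, then $h_\xi$ would be constant along the level curves of $h_{\xi^0}$ near $s^0$. These curves cross the line, so $h_\xi$ would vanish near $s^0$. By analyticity it would vanish identically, contradicting injectivity.
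\end{proof}

\paragraph*{\textbf{One subnetwork}}
Its receive space is $\C^3\oplus(\C^\mu)^{J_2+1}$. Let $\iota_0,\dots,\iota_{J_2}$ be the inclusions of the copies of $\C^\mu$. For $\alpha\in\R^p$, define
\[
B_k=(e_1+e_3)u_k^\top+\iota_0D^{1/2}+\sum_{l=1}^{J_2}\iota_l\alpha_{kl}\quad(k\le J_1),\qquad
B'_l=(e_2+e_3)u_l^\top+\iota_lD^{1/2}\quad(l\le J_2).
\]
The subnetwork has $J_1+J_2$ users, with channels $\sqrt\tau B_k$ and $\sqrt\tau B_l'$ for a small $\tau>0$. With $W_0(s)=I+s_1e_1e_1^\top+s_2e_2e_2^\top$, let
\[
F(s;\alpha)=\max\log\det W,\qquad W=W_0(s)+\tau\sum_kB_kQ_kB_k^\top+\tau\sum_lB'_lQ'_lB_l'^\top,
\]
where the maximum is over unit-trace covariances.

By concavity, a profile is optimal if, for each user with matrix $B$, its covariance is the top eigenprojector of $B^\top W^{-1}B$. Regard this as a fixed-point equation for the profile. At $\tau=0$ its right side does not depend on the profile. If also $\alpha=0$, the relevant matrices are $D+\zeta(s_1)u_ku_k^\top$ and $D+\zeta(s_2)u_lu_l^\top$, whose top eigenvalues are simple. The implicit function theorem gives a solution that is analytic in $(s,\alpha,\tau)$ near $[0,1]^2\times\{0\}\times\{0\}$. Hence $F$ extends analytically to this neighborhood, and
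\begin{equation}\label{eq:F0}
F(s;\alpha)=\log(1+s_1)+\log(1+s_2)+O(\tau)\qquad\text{in }C^2 .
\end{equation}

Let $\dot B_k=\sum_l\iota_l\xi_{kl}$. The envelope theorem gives
\[
\partial_\alpha F\,[\xi]=2\tau\sum_k\tr(\dot B_k^\top W^{-1}B_kQ_k).
\]
At $\alpha=0$ we have
\[
\dot B_k^\top W_0^{-1}B_{k'}=0,\qquad \dot B_k^\top W_0^{-1}B_l'=\xi_{kl}^\top D^{1/2},\qquad B_l'^\top W_0^{-1}B_k=u_lu_k^\top .
\]
Expanding $W^{-1}$ to first order in $\tau$ therefore yields
\begin{equation}\label{eq:F1}
\partial_\alpha F(s;0)[\xi]=-2\tau^2h_\xi(s)+O(\tau^3)\qquad\text{in }C^1 .
\end{equation}

Let $\mathcal M(s,\alpha)=\partial_s\partial_\alpha F$, a $2\times p$ matrix. By \eqref{eq:F0}, \eqref{eq:F1}, Lemma \ref{lem:rank} and compactness of the Grassmannians, we can fix $\tau$, and then a small cube $\Lambda$ around $0$, so that the following hold for all $\alpha,\beta\in\bar\Lambda$.
\begin{enumerate}
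\item[(P1)] $\mathcal M(s,\alpha)$ has rank $2$ for every $s\in[0,1]^2$.
\item[(P2)] If $\dim E\ge q$, then $\mathcal M(s,\alpha)|_E$ has rank $2$ for some $s$, and hence for almost every $s$ by analyticity.
\item[(P3)] The function $\Psi(s)=F(s;\alpha)+F(\one-s;\beta)$ has $\nabla^2\Psi\preceq-I/4$ on $[0,1]^2$, and its maximizer $s^*(\alpha,\beta)$ is interior.
\end{enumerate}

\paragraph*{\textbf{The full network}}
Take two subnetworks in orthogonal receive spaces, with independent uniform parameters $\alpha,\beta\in\Lambda$. Add two bridge users $j=1,2$. The first antenna of bridge $j$ has channel $e_j$ in the first subnetwork, and its second antenna has channel $e_j$ in the second.

For a profile $Q$, let $s_j$ be the power that bridge $j$ puts on its first antenna. Fischer's determinant inequality gives $R(Q)\le\Psi(s)$. For each $s$, equality is attained with diagonal bridge covariances and optimal choices within the subnetworks. Thus $R^*=\Psi(s^*)$, and by (P3),
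\begin{equation}\label{eq:close}
Q\text{ is }\eps\text{-optimal}\quad\Longrightarrow\quad|s-s^*(\alpha,\beta)|\le\sqrt{8\eps}.
\end{equation}

Let $W_\alpha$ and $W_\beta$ be the two received covariances, including noise but excluding the bridges. The bridges add a term supported on four coordinates. By the matrix determinant lemma, $R(Q)$ is determined by $Q$, by $\det W_\alpha$ and $\det W_\beta$, and by the leading $2\times2$ blocks of their adjugates. A frame can therefore be simulated by ten \emph{messages}: five real polynomials in $\alpha$ and five in $\beta$, each of degree at most $2N$. The polynomials used are determined by the earlier messages.

The map $s^*$ is analytic, and it is semialgebraic because $e^\Psi$ is. For a linear map $A$ into $\R^2$, write $\Jac A=\sqrt{\det AA^\top}$. Differentiating $\nabla\Psi(s^*)=0$ gives
\begin{equation}\label{eq:jac}
\Jac(\partial_\alpha s^*|_E)\ge\psi(s^*,\alpha,E),\qquad \Jac(\partial_\beta s^*|_E)\ge\psi(\one-s^*,\beta,E),
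\end{equation}
where $\psi(s,\alpha,E)=C^{-1}\Jac(\mathcal M(s,\alpha)|_E)$. By (P2), estimate \eqref{eq:small} applies to $\psi$ as a function of $s$, uniformly over $\alpha\in\bar\Lambda$ and $\dim E\ge q$.

\subsection{Completion of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It remains to treat the bridged network with $T<p/10$. Since $J_1\mu(J_2\mu-1)\ge p/2$, we then have $5T\le p-q$.

Fix a deterministic policy whose output is $\eps$-optimal with probability at least a given positive number. We follow its $10T$ messages and maintain leaves $V,V'\subset\Lambda$, a Borel set $S\subset V\times V'$, and a number $a>0$, such that:
\begin{enumerate}
\item[(I1)] The codimensions of $V$ and $V'$ are at most the numbers of messages sent so far about $\alpha$ and $\beta$, respectively.
\item[(I2)] All pairs in $S$ give the same messages so far, and the policy succeeds on all of them.
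\item[(I3)] The product volume of $S$ is at least $a$.
\item[(I4)] On $S$, both $\Jac(\partial_\alpha s^*|_{T_\alpha V})$ and $\Jac(\partial_\beta s^*|_{T_\beta V'})$ are at least $a$.
\end{enumerate}
The number $a$ decreases at each step, but will not depend on the policy or on $\eps$. Initially $V=V'=\Lambda$ and $S$ is the success set. Property (I4) holds by (P1) and \eqref{eq:jac}.

We use the following consequence of (I4). For each fixed $\alpha$ and each Borel set $Z\subset\R^2$,
\begin{equation}\label{eq:spread}
\vol\{\beta\in V':(\alpha,\beta)\in S,\ s^*(\alpha,\beta)\in Z\}\le C|Z|/a .
\end{equation}
This follows from the coarea formula on $V'$. The regular part of each fiber of $s^*(\alpha,\cdot)|_{V'}$ has dimension $\dim V'-2$ and bounded complexity, so its volume is at most $C$ by (S2). The same estimate holds with the two parameters exchanged.

Suppose the next message concerns $\alpha$; the other case is symmetric. By (I2), it is the same polynomial $f$ throughout $S$. Define
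\[
E(\alpha)=T_\alpha V\cap\ker df(\alpha),\qquad Z_\alpha=\{s\in[0,1]^2:\psi(s,\alpha,E(\alpha))<b\}.
\]
By (I1), $\dim E(\alpha)\ge p-5T\ge q$. So $|Z_\alpha|\to0$ as $b\to0$, uniformly in $\alpha$, $V$ and $f$. Crucially, $Z_\alpha$ does not depend on $\beta$. We may thus apply \eqref{eq:spread} with $Z=Z_\alpha$ and integrate over $\alpha\in V$. For a small enough $b=b(a)>0$, the set
\[
S'=\{(\alpha,\beta)\in S:s^*(\alpha,\beta)\notin Z_\alpha\}
\]
has volume at least $a/2$. By \eqref{eq:jac}, $\Jac(\partial_\alpha s^*|_{E(\alpha)})\ge b$ on $S'$.

Apply Lemma \ref{lem:slice} to $f$ and $\omega(\alpha)=C^{-1}\vol\{\beta:(\alpha,\beta)\in S'\}$, with $C$ large enough that $\omega\le1$. In case (i), keep $V$ and replace $S$ by $S'\cap\{f=y\}$. In case (ii), replace $V$ by $V_y$ and $S$ by $S'\cap(V_y\times V')$; the tangent space of $V_y$ at $\alpha$ is exactly $E(\alpha)$. In both cases $V'$ is unchanged, and (I1)--(I4) hold with a new $a>0$ that depends only on the old one and the fixed data.

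After the last message, the output is constant on $S$. By \eqref{eq:close}, $s^*$ maps $S$ into a disc of radius $\sqrt{8\eps}$. Then (I3) and \eqref{eq:spread} give
\[
a\le\vol S\le C\eps/a .
\]
Since $a$ and $C$ do not depend on the policy or on $\eps$, this is impossible for $\eps<a^2/C$.

We have now proved a lower bound of the order of each of the three terms of $\Phi$. Choosing the distribution that corresponds to the largest term proves the theorem.
\end{proof}

\end{document}
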